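\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalheight=23 true cm, totalwidth=16 true cm]{geometry}

\title[The decomposition theorem for expansive profinite groups]{A short proof of the decomposition theorem for expansive profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{theononumber}{Theorem A}

\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\f}{\phi}
\newcommand{\s}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{abstract}
By a theorem of M.~Wibmer, a profinite group with an expansive endomorphism has a subnormal series whose factors are full one-sided group shifts on finite simple groups, apart from a finite group at each end. We give a short, self-contained proof of this theorem, uniqueness included. The series comes from an explicit formula, and the simple groups are the composition factors of one canonical finite subgroup.
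\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group. A continuous endomorphism $\s$ of $G$ is called \emph{expansive} if $\bigcap_{k\in\N}\s^{-k}(U)=1$ for some open subgroup $U$. Every endomorphism of a finite group has this property. So does the shift $(g_0,g_1,\ldots)\mapsto(g_1,g_2,\ldots)$ on $\G^\N$ for a finite group $\G$, and $\G^\N$ with this map is known as the \emph{full one-sided group shift} on $\G$. The purpose of this article is to give a short proof of the following theorem of M.~Wibmer (\cite[Theorem~A]{Wib22}), according to which no other building blocks are needed.

\begin{theononumber}
Every profinite group $G$ with an expansive endomorphism $\s$ has a subnormal series
$$G\supseteq G_1\supseteq G_2\supseteq\ldots\supseteq G_n$$
of closed subgroups with $\s(G_i)\subseteq G_i$ and the following properties:
\begin{itemize}
\item for $1\leq i<n$ there is a finite simple group $\G_i$ such that $G_i/G_{i+1}$ is isomorphic to the full one-sided group shift $\G_i^\N$,
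\item $G/G_1$ is finite and $\s$ acts on it bijectively,
\item $G_n$ is finite and $\s^s(G_n)=1$ for some $s\in\N$.
\end{itemize}
All such series have the same length $n$, the same term $G_1$ and, up to order and isomorphism, the same groups $\G_1,\ldots,\G_{n-1}$.
\end{theononumber}

We obtain the uniqueness by identifying the invariants (Theorem~\ref{theo: main}): $G_1$ is the closure of $\bigcup_{k}\ker(\s^k)$, and the $\G_i$ are the composition factors of the finite group $\ker(\s)\cap\bigcap_k\s^k(G)$.

For expansive automorphisms, decompositions into full two-sided shifts go back to B.~Kitchens (\cite[Theorem~1]{Kit87}, see also \cite[Proposition~10.2]{Sch95}). In that setting G.~Willis proved analogs of the Schreier refinement theorem and the Jordan--H\"older theorem (\cite[Section~6]{Wil14}). A version of Theorem~A for \'etale difference algebraic groups is given in \cite{Wib21}.

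The proof of Theorem~A in \cite{Wib22} is an induction on the limit degree, i.e., on the exponential of the entropy. It requires that quotients are again expansive, that the limit degree is multiplicative, a theory of $\s$-connected components, and an analysis of maps to full shifts with minimal alphabet. Uniqueness is then derived from a refinement theorem and a study of the normal $\s$-stable subgroups of $\G^\N$, separately for abelian and non-abelian simple $\G$.

None of these steps is needed here. We shrink $U$ to an open normal subgroup $V$ with $V\subseteq\s(V)$ and write down a whole series at once:
\begin{equation}\label{eq: formula}
N_i=\{g\in G\mid \s^k(g)\in\s^i(V)\text{ for all }k\in\N\},\qquad i=0,1,2,\ldots.
\end{equation}
Recording the cosets of $\s^i(V)$ that an orbit visits identifies $N_{i+1}/N_i$ with a full shift. It only remains to insert composition series of the alphabets and to take preimages under a power of $\s$. For the uniqueness we count the composition factors of $\ker(\s^k)$ in two ways.

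Several ingredients are borrowed, although we prove everything we use. The construction of $V$ is the first step of Willis' tidying procedure (\cite[Lemma~1]{Wil94}, and \cite[Section~3]{Wil15} for endomorphisms). It is also, in essence, the usual argument that group shifts are of finite type (\cite{Kit87}, \cite[Proposition~2.1]{Wib22}). The subgroup $N_1$ is the full shift on the symbols that can both precede and follow the identity, which appears in \cite{Kit87} and \cite[Proposition~4.2]{Wib22}. The series \eqref{eq: formula} is a one-sided relative of the filtration of a group code by its controllable subcodes, whose factors are described by the granule theorem of G.~D.~Forney and M.~Trott (\cite{FT93}). Taking preimages under a power of $\s$ is the device of \cite[Lemma~4.5]{Wib22}. What we add is the direct route to Theorem~A through formula \eqref{eq: formula} and Lemma~\ref{lemma: full shift}, and the counting argument for the uniqueness.

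\medskip

The article is organized as follows. Section~2 fixes the notation and contains the two lemmas that produce the series. Theorem~A is proved in Section~3, which ends with an example.

\section{Expansive profinite groups}

In this section we construct the subgroup $V$ and show how it gives rise to full shifts.

We have $0\in\N$, and a subset $X$ is \emph{$\s$-stable} if $\s(X)\subseteq X$. A \emph{morphism} between profinite groups with endomorphisms is a continuous homomorphism that commutes with the endomorphisms. Isomorphisms, in particular those in Theorem~A, are understood in this sense. By compactness, a morphism $\f\colon H\to H'$ has closed image and induces an isomorphism $H/\ker(\f)\simeq\f(H)$.

From now on $G$ is a profinite group with an expansive endomorphism $\s$. For $k\in\N$ and a closed subgroup $H$ of $G$ we set
$$K_k=\ker(\s^k)\qquad\text{and}\qquad H_-=\bigcap_{j\in\N}\s^{-j}(H).$$
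So $H_-$ is the closed $\s$-stable subgroup of all elements whose forward orbit stays in $H$.

\begin{lemma}\label{lemma: V}
The groups $K_k$ are finite, and $G$ has an open normal subgroup $V$ with $V_-=1$ and $V\subseteq\s(V)$.
\end{lemma}
\begin{proof}
Let $U$ be an open subgroup with $U_-=1$. After shrinking $U$ we may assume that it is normal. The open normal subgroups $U_k=\bigcap_{j=0}^k\s^{-j}(U)$ decrease and have trivial intersection. Since $K_k\cap U_k\subseteq U_-=1$, the group $K_k$ is finite.

We have $\s(U_{k+1})\subseteq U_k$ and $U_{k+1}\cap\s^{-1}(U_{k+1})=U_{k+2}$. So $\s$ induces injections of finite groups
$$U_{k+1}/U_{k+2}\longrightarrow U_k/U_{k+1}.$$
The orders of these groups cannot drop forever, so there is an $\ell$ such that the injections are bijective for all $k\geq\ell$. Set $V=U_\ell$. Then $V_-=1$ and
$$U_k=\s(U_{k+1})U_{k+1}\subseteq\s(V)U_{k+1}\quad\text{for all }k\geq\ell.$$
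By induction, $V\subseteq\s(V)U_k$ for all $k\geq\ell$. Thus, for $v\in V$, the decreasing compact sets $\s(V)\cap vU_k$ are non-empty. They have a common point, which can only be $v$. Hence $v\in\s(V)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lemma: full shift}
Let $V$ be any open subgroup of $G$ that is a normal subgroup of its image $W=\s(V)$, and let $\F$ be the image of $K_1\cap W$ in the finite group $W/V$. Then $V_-$ is normal in $W_-$ and $W_-/V_-\simeq\F^\N$.
\end{lemma}
\begin{proof}
The map
$$\f\colon W_-\to(W/V)^\N,\quad g\mapsto(gV,\s(g)V,\s^2(g)V,\ldots)$$
is a morphism with kernel $V_-$. We show that its image is $\F^\N$.

Let $g\in W_-$. As $\s(g)\in W$, there is a $v\in V$ with $\s(g)=\s(v)$. Then $gv^{-1}\in K_1\cap W$ and so $gV\in\F$. The same applies to every $\s^k(g)$. Thus $\f(W_-)\subseteq\F^\N$.

Conversely, let $a_0\in K_1\cap W$. Every element of $W$ has a preimage in $V\subseteq W$, so we can successively choose $a_1,a_2,\ldots\in V$ with $\s(a_{k+1})=a_k$. The forward orbit of $a_k$ is $a_k,\ldots,a_1,a_0,1,1,\ldots$. Therefore $a_k\in W_-$ and
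$$\f(a_k)=(1,\ldots,1,a_0V,1,1,\ldots),$$
with $a_0V$ in position $k$. As $a_0$ and $k$ vary, these sequences generate a dense subgroup of $\F^\N$. Since $\f(W_-)$ is closed, it equals $\F^\N$.
\end{proof}

\section{The decomposition theorem}

In this section we prove Theorem~A. The uniqueness part needs one more lemma, which says that the groups $K_k$ fill up each full shift in the series with a bounded delay. We identify $\G^k$ with the subgroup $\G^k\times1\times1\times\ldots$ of $\G^\N$, which is the kernel of $\s^k$ on $\G^\N$.

\begin{lemma}\label{lemma: kernels}
Let $G\supseteq G_1\supseteq\ldots\supseteq G_n$ be a series with the properties listed in Theorem~A, where $\s^s(G_n)=1$. For $1\leq i<n$ let $\pi_i\colon G_i\to\G_i^\N$ be a surjective morphism with kernel $G_{i+1}$. Then
$$\G_i^k\subseteq\pi_i(K_{k+s}\cap G_i)\subseteq\G_i^{k+s}\quad\text{for all }k\in\N.$$
\end{lemma}
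\begin{proof}
We first show by descending induction that $\s^s(G_i)=\s^{s+1}(G_i)$ for $1\leq i\leq n$. For $i=n$ both sides are trivial. For $i<n$ we have $G_i=\s(G_i)G_{i+1}$ because $\s$ is surjective on $\G_i^\N$, and so
$$\s^s(G_i)=\s^{s+1}(G_i)\,\s^s(G_{i+1})=\s^{s+1}(G_i)\,\s^{s+1}(G_{i+1})=\s^{s+1}(G_i).$$

Now write a given element of $\G_i^k$ as $\pi_i(g)$ with $g\in G_i$. Then $\s^k(g)\in G_{i+1}$, so $\s^{k+s}(g)$ lies in $\s^s(G_{i+1})=\s^{k+s}(G_{i+1})$. Choose $h\in G_{i+1}$ with $\s^{k+s}(h)=\s^{k+s}(g)$. Then $gh^{-1}\in K_{k+s}\cap G_i$ and $\pi_i(gh^{-1})=\pi_i(g)$. This proves the first inclusion. The second holds because $\pi_i$ commutes with $\s$.
\end{proof}

We can now prove Theorem~A, with the invariants made explicit.

\begin{theo}\label{theo: main}
There exists a series $G\supseteq G_1\supseteq\ldots\supseteq G_n$ with the properties listed in Theorem~A. For every such series,
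\begin{enumerate}
\item[(i)] $G_1$ is the closure of $\bigcup_{k\in\N}K_k$, and
\item[(ii)] $\G_1,\ldots,\G_{n-1}$ are the composition factors, with multiplicity, of the finite group $$D=K_1\cap\bigcap_{k\in\N}\s^k(G).$$ In particular, $n-1$ is the composition length of $D$.
\end{enumerate}
\end{theo}
\begin{proof}
\emph{Existence.} Take $V$ from Lemma~\ref{lemma: V} and set $V_i=\s^i(V)$. Since $V\subseteq\s(V)$, we have $V_i\subseteq V_{i+j}\subseteq\s^j(G)$ for all $i,j\in\N$, that is,
$$V=V_0\subseteq V_1\subseteq V_2\subseteq\ldots\subseteq\s^2(G)\subseteq\s(G)\subseteq G.$$
As $V$ has finite index, both chains become constant, say at $V_m$ and at $E=\s^r(G)$. The group $V_i$ is open, and it is normal in $\s^i(G)$, hence in $E$. Because $E$ is $\s$-stable, $N_i=(V_i)_-$ is also normal in $E$. We obtain a series of closed $\s$-stable subgroups
\begin{equation}\label{eq: series}
E\supseteq V_m=N_m\supseteq\ldots\supseteq N_1\supseteq N_0=1.
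\end{equation}
On the finite group $E/N_m$ the map $\s$ is surjective and therefore bijective. By Lemma~\ref{lemma: full shift} applied to $V_i$, each factor $N_{i+1}/N_i$ is isomorphic to $\F^\N$ for some finite group $\F$.

A composition series $\F=\F_0\supseteq\ldots\supseteq\F_t=1$ yields the subnormal series $\F_0^\N\supseteq\ldots\supseteq\F_t^\N$ with factors $(\F_j/\F_{j+1})^\N$. So, after refining \eqref{eq: series} below $N_m$ and deleting repeated terms there, all factors below $N_m$ are full shifts on finite simple groups. Now take preimages under the surjective morphism $\s^r\colon G\to E$. This gives a subnormal series with the same factors that begins with $G$ and ends with the finite group $K_r$. It has all the required properties.

\medskip

\emph{Uniqueness.} Consider any series as in Theorem~A, with the notation of Lemma~\ref{lemma: kernels}. Let $C$ be the closure of the subgroup $\bigcup_kK_k$. Then $G_n\subseteq C$, and $C\subseteq G_1$ because $\s$ is injective on $G/G_1$. By Lemma~\ref{lemma: kernels}, the closed subgroup $\pi_i(C\cap G_i)$ contains every $\G_i^k$, so it is all of $\G_i^\N$. Hence $G_i=(C\cap G_i)G_{i+1}$ for $1\leq i<n$, and descending induction gives $G_1\subseteq C$. This proves~(i).

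For (ii), fix a finite simple group $S$ and let $\mu(H)$ be the multiplicity of $S$ as a composition factor of a finite group $H$. By the Jordan--H\"older theorem, $\mu$ is additive along subnormal series. Intersecting $K_{k+s}\subseteq G_1$ with the $G_i$ gives a subnormal series of $K_{k+s}$ that has the factors $\pi_i(K_{k+s}\cap G_i)$ and ends with $G_n$. By Lemma~\ref{lemma: kernels}, the $i$-th factor contains $\G_i^k$ as a normal subgroup of index at most $|\G_i|^s$. Thus, as $k\to\infty$,
$$\mu(K_{k+s})=k\cdot|\{i\mid\G_i\simeq S\}|+O(1).$$
On the other hand, $\s^j$ induces an isomorphism of groups $K_{j+1}/K_j\simeq K_1\cap\s^j(G)$. These subgroups of the finite group $K_1$ decrease with $j$, so they equal $D$ for all large $j$. Thus
$$\mu(K_{k+s})=k\cdot\mu(D)+O(1).$$
Comparing the two formulas gives $|\{i\mid\G_i\simeq S\}|=\mu(D)$.
\end{proof}

\begin{rem}
In \cite[Theorem~4.6]{Wib22} the two ends of the series are described in other terms. That formulation follows as well.

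First, $G_1$ is required there to be the connected component of $1$ for the topology on $G$ whose closed sets are the closed $\s$-stable subsets. Our $G_1$ and its complement are both closed and $\s$-stable, so this component lies in $G_1$. Suppose that $G_1$ is the disjoint union of closed $\s$-stable sets $A$ and $B$ with $1\in A$. Then $B$ meets no $K_k$, and so $A=G_1$ by (i). Hence the component equals $G_1$.

Second, of the last term it is only asked that each of its elements lies in some $K_k$. Such a closed subgroup is countable and compact. By Baire's theorem it has an isolated point, so it is finite and contained in a single $K_s$.
\end{rem}

Note that if $\s$ is surjective, we can take $r=0$ in the proof and obtain a series with $G_n=1$. This happens in the following example.

\begin{ex}
The group
$$G=\{(x,y)\in(\Z/4\Z)^\N\times(\Z/2\Z)^\N\mid y_{k+1}\equiv x_k+y_k \pmod 2\text{ for all }k\in\N\},$$
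equipped with the shift, is the one-sided form of \cite[Example~4]{Kit87} considered in \cite[Section~4]{Wib22}. Let $V$ be the subgroup defined by $x_0=0$ and $y_0=0$. Then $\s(V)$ is defined by $y_0=0$, and $\s^2(V)=G$. Formula \eqref{eq: formula} gives $N_0=0$, $N_1=(2\Z/4\Z)^\N\times0$ and $N_2=G$. Both factors are full shifts on $\Z/2\Z$. This agrees with Theorem~\ref{theo: main}~(ii), since $D=\ker(\s)$ is cyclic of order four.
\end{ex}

\end{document}
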